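\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{crit}{Criterion}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eps}{\varepsilon}

\title[Fisher information for arbitrary angular kernels]{Monotonicity of the Fisher information for the Boltzmann equation with an arbitrary angular kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Fisher information is nonincreasing along the space-homogeneous Boltzmann equation in $\R^3$ with kernel $|v-v_*|^\gamma b(\cos\theta)$, for every angular kernel $b$ and every $|\gamma|\le4$. For arbitrary $b$ this was known for $|\gamma|\le 2$, and the inverse power laws with $-3<\gamma<-2$ had been treated by numerical comparison with special kernels. In every dimension $d\ge3$, we raise the universal constant in the spherical inequality of Imbert, Silvestre and Villani from $d-2$ to at least $d+1$. In dimension two, we obtain the range $|\gamma|\le2$ whenever the symmetrized angular kernel is nonincreasing. The main new tool is the planar isoperimetric inequality, applied along great circles. The proofs use no numerical computation.
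\end{abstract}

\maketitle

\section{Introduction}

Consider the space-homogeneous Boltzmann equation in $\R^d$,
\begin{equation}\label{e:B}
\partial_t f(v)=\int_{\R^d}\int_{\Sp^{d-1}}\big(f(v')f(v_*')-f(v)f(v_*)\big)\,B(|v-v_*|,\sigma\cdot\sigma')\,d\sigma'\,dv_*,
\end{equation}
where $\sigma=\frac{v-v_*}{|v-v_*|}$ and $v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma'$. An \emph{angular kernel} is a function $b\ge0$ on $[-1,1]$ with
\[
\int_{\Sp^{d-1}}\big(1-(\sigma\cdot\sigma')^2\big)\,b(\sigma\cdot\sigma')\,d\sigma'<\infty .
\]
We assume that $B(r,\cdot)$ is an angular kernel for each $r>0$. Solutions are understood as in \cite{ISV}: they are positive, smooth and sufficiently decaying. The Fisher information is $I(f)=\int|\nabla f|^2/f\,dv$.

\subsection{Known results}
The monotonicity of $I$ was proved by McKean \cite{McK} for Kac's model, and by Toscani \cite{T} and Villani \cite{V98} for Maxwell molecules. Guillen and Silvestre \cite{GS} proved it for the Landau equation, including the Coulomb case, and Ji \cite{Ji} improved their constant.

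Imbert, Silvestre and Villani \cite{ISV} reduced the question for \eqref{e:B} to an inequality on the sphere. For a smooth positive function $f$ on $\Sp^{d-1}$, write $X=\nabla\log f(\sigma)$, $X'=\nabla\log f(\sigma')$ and $My=(\sigma\cdot\sigma')y-(\sigma\cdot y)\sigma'$. Let $\Lambda_b$ be the largest constant such that
\begin{equation}\label{e:ISV}
\frac12\iint f(\sigma)\big(|X|^2+|X'|^2-2X\cdot MX'\big)\,b(\sigma\cdot\sigma')\,d\sigma d\sigma'
\ \ge\ \Lambda_b\iint\frac{(f(\sigma')-f(\sigma))^2}{f(\sigma')+f(\sigma)}\,b(\sigma\cdot\sigma')\,d\sigma d\sigma'
\end{equation}
for all smooth, positive, even $f$. By \cite[Lemma 4.6]{ISV}, the left side is the quantity denoted there by $\int f\,\Gamma^2_{\mathcal B,\Delta}(\log f,\log f)$. We use the following result.

\begin{crit}[{\cite[Theorems 1.2 and 1.5]{ISV}}]
Suppose that $r|\partial_rB(r,\cos\theta)|\le2\sqrt{\Lambda_{B(r,\cdot)}}\;B(r,\cos\theta)$ for all $r>0$ and all $\theta$. Then $I$ is nonincreasing along solutions of \eqref{e:B}.
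\end{crit}

The following is known about $\Lambda_b$; see also the surveys \cite{V,Im}.
\begin{itemize}
\item If $d\ge3$, then $\Lambda_b\ge d-2$ for every $b$ \cite[Proposition 7.11]{ISV}. For $d=3$ and $B=r^\gamma b$, this gives monotonicity when $|\gamma|\le2$. To our knowledge this is the best previous bound valid for all kernels, and it is the one used in recent work such as \cite{LPZ}.
\item If $b$ is a positive mixture of heat kernels, then $\Lambda_b>d$. The explicit bound in \cite[Proposition 9.3]{ISV} approaches Ji's constant $d+3-\frac1{d-1}$ in the diffusive limit. Such bounds pass to pointwise comparable kernels, with a loss equal to the ratio of the comparison constants.
\item For the three-dimensional inverse power laws with $-3<\gamma<-2$, the required comparison was checked numerically \cite[Appendix A]{ISV}.
\item If $d=2$, there is no positive universal bound: \eqref{e:ISV} degenerates when $b$ concentrates at the angle $\pi/2$ \cite[Lemma 8.1]{ISV}.
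\end{itemize}

\subsection{New results}
For $d\ge3$ set
\[
L_d=\min\Big\{\frac{5d+1}4,\ d+2\Big\}.
\]
Thus $L_3=4$, $L_d\ge d+1$ for all $d\ge3$, and $L_d=d+2$ for $d\ge7$.

\begin{thm}\label{t:sphere}
If $d\ge3$, then $\Lambda_b\ge L_d$ for every angular kernel $b$.
\end{thm}

Together with the Criterion, this gives our main result.

\begin{thm}\label{t:main}
Let $d\ge3$ and suppose that
\[
r|\partial_rB(r,\cos\theta)|\le2\sqrt{L_d}\;B(r,\cos\theta)\qquad\text{for all $r>0$ and all $\theta$}.
\]
Then the Fisher information is nonincreasing along solutions of \eqref{e:B}. In particular, in dimension three it is nonincreasing for $B=|v-v_*|^\gamma b(\cos\theta)$, for every angular kernel $b$ and every $\gamma\in[-4,4]$.
\end{thm}

The hypothesis no longer involves the shape of the angular kernel. We note two consequences.

First, the inverse power-law forces with exponent $q>\frac{d+1}2$ have $\gamma=\frac{q-2d+1}{q-1}\in(-3,1)$. So for $d\ge3$ we obtain a proof of \cite[Theorem 1.1]{ISV} that needs no numerics. The proof also covers every angular cutoff of these kernels.

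Second, the global existence theorem \cite[Theorem 1.6]{ISV} concerns non-cutoff kernels with $d=3$ and $\gamma\in(-3,0]$, and it assumes $|\gamma|\le2\sqrt{\Lambda_b}$. By Theorem~\ref{t:sphere}, this assumption always holds and can be deleted.

In dimension two some condition on $b$ is needed for $\Lambda_b>0$. We show that monotonicity in the angle is enough.

\begin{thm}\label{t:2d}
Let $d=2$, and suppose that $\theta\mapsto b(\cos\theta)+b(-\cos\theta)$ is nonincreasing on $(0,\pi/2]$. Then $\Lambda_b\ge1$. Hence the Fisher information is nonincreasing for $B=|v-v_*|^\gamma b(\cos\theta)$ with $|\gamma|\le2$.
\end{thm}

Theorem~\ref{t:2d} does not cover all planar inverse power laws, and we do not remove the numerical step of \cite{ISV} for those.

\subsection{Method}
We prove \eqref{e:ISV} for each deflection angle separately. The left side splits into a part along the great circle through $\sigma$ and $\sigma'$, and a transverse part. The bound $d-2$ uses only the transverse part, and the part along the circle is not coercive by itself.

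As the two points move around their great circle, the pair $(\sqrt{f(\sigma)},\sqrt{f(\sigma')})$ traces a closed plane curve. By the isoperimetric inequality, the part along the circle, plus a portion of the spherical Fisher information, controls weighted areas enclosed by this curve. An integration by parts identifies these areas with the cross term of the transverse part. What remains is an inequality between Fourier multipliers on the circle. The use of $\sqrt f$ and of evenness follows \cite{GS,ISV}.

\section{Reduction to a single angle}\label{s:red}

Let $\av{\cdot}$ denote the average over orthonormal pairs $(\sigma,\omega)$ in $\R^d$, with respect to the $O(d)$-invariant probability measure. The geodesic flow
\[
(\sigma,\omega)\mapsto(\sigma\cos x+\omega\sin x,\ -\sigma\sin x+\omega\cos x)
\]
preserves this measure. A dot denotes the derivative along the flow. In particular $\langle\dot F\rangle=0$ for every smooth $F$.

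Fix $\theta\in(0,\pi)$ and put
\[
c=\cos\theta,\qquad s=\sin\theta,\qquad t=\cot\theta,\qquad \sigma'=c\sigma+s\omega,\qquad\omega'=-s\sigma+c\omega .
\]
(Time does not appear again.) Let $\Pi$ be the orthogonal projection onto $\{\sigma,\omega\}^\perp$. Fix a smooth positive even function $f$ on the sphere, let $g=\sqrt f$, and set
\begin{gather*}
g_0=g(\sigma),\qquad g_1=g(\sigma'),\qquad a_0=\Pi\nabla\log g(\sigma),\qquad a_1=\Pi\nabla\log g(\sigma'),\\
S=g_1+g_0,\qquad G=g_1-g_0,\qquad\rho=\sqrt{g_0^2+g_1^2},\qquad u=\log\frac{g_1}{g_0},\qquad\kappa=\frac{2g_0g_1}{\rho^2}=\frac1{\cosh u}.
\end{gather*}
Then $0<\kappa\le1$, $S^2=(1+\kappa)\rho^2$ and $G^2=(1-\kappa)\rho^2$. Define
\[
E=\av{\rho^2\dot u^2},\qquad E_\perp=\av{\rho^2\big(|a_0|^2+|a_1|^2-2c\,a_0\cdot a_1\big)},\qquad R=\av{\frac{(g_1^2-g_0^2)^2}{\rho^2}} .
\]
Note that
\begin{equation}\label{e:R}
R=\av{(1+\kappa)G^2}\le2\av{G^2}.
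\end{equation}

We have $M\omega'=\omega$, and $My=cy$ for $y\perp\sigma,\omega$. Hence
\[
|X|^2+|X'|^2-2X\cdot MX'=4\big(\dot u^2+|a_0|^2+|a_1|^2-2c\,a_0\cdot a_1\big).
\]
The measure-preserving involution $(\sigma,\omega)\mapsto(\sigma',-\omega')$ leaves this expression unchanged and exchanges $g_0$ and $g_1$. So, up to a common positive factor, the two sides of \eqref{e:ISV} are
\begin{equation}\label{e:disint}
\int_0^\pi(E+E_\perp)\,b(\cos\theta)\sin^{d-2}\theta\,d\theta\qquad\text{and}\qquad\Lambda_b\int_0^\pi R\,b(\cos\theta)\sin^{d-2}\theta\,d\theta .
\end{equation}
Replacing $(\theta,\omega)$ by $(\pi-\theta,-\omega)$ changes $\sigma'$ to $-\sigma'$. Since $g$ is even, this leaves $E$, $E_\perp$ and $R$ unchanged. From now on we assume $0<\theta\le\pi/2$.

\begin{prop}\label{p:key}
Let $d\ge3$ and $P=E_\perp/(d-2)$. For every $\theta\in(0,\pi/2]$,
\[
\text{\rm(a)}\ \ P\ge R,\qquad\quad\text{\rm(b)}\ \ E+5P\ge9R,\qquad\quad\text{\rm(c)}\ \ E+P\ge4R .
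\]
\end{prop}

Part (a) corresponds to the bound $d-2$ of \cite{ISV}. Parts (b) and (c) are new.

\begin{proof}[Proof of Theorem~\ref{t:sphere}]
For $3\le d\le7$, add $\frac{d-3}4$ times (b) to $\frac{7-d}4$ times (c). For $d\ge7$, add $d-7$ times (a) to (b). In both cases $E+(d-2)P\ge L_dR$. Now use \eqref{e:disint}.
\end{proof}

\section{Three tools}

For a smooth function $\mu=\mu(\kappa)$, we define a weighted area $A[\mu]$. We also define an energy $J$:
\[
A[\mu]=-\av{\rho^2\mu(\kappa)\,\dot u},\qquad J=\av{\dot g_0^2+\dot g_1^2}=\tfrac12\langle\dot S^2+\dot G^2\rangle .
\]
Integration by parts along the flow gives
\begin{equation}\label{e:Ak}
A[\kappa]=2\av{\dot g_0g_1-g_0\dot g_1}=4\av{\dot g_0g_1}=2\langle\dot SG\rangle .
\end{equation}

\subsection{The transverse part}

\begin{lemma}\label{l:perp}
Let $d\ge3$ and $0\le T\le1$. Let $\lambda$ be an affine function of $\kappa$ such that $\lambda^2\le1-T+\frac14T^2\kappa^2$ on $[0,1]$. Then
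\[
P\ge TJ-A\Big[\frac{c-\lambda}s\Big].
\]
\end{lemma}

\begin{proof}
Let $\varphi,\psi$ be smooth functions on $\Sp^{d-1}$, and fix $\sigma$. On the unit sphere of $\sigma^\perp$, the function $\omega\mapsto\omega\cdot\nabla\varphi(\sigma)$ is an eigenfunction of $-\Delta$ with eigenvalue $d-2$. Its gradient is $\Pi\nabla\varphi(\sigma)$. The gradient of $\omega\mapsto\psi(c\sigma+s\omega)$ is $s\,\Pi\nabla\psi(\sigma')$. Integrating by parts in $\omega$ and averaging in $\sigma$, we get
\begin{equation}\label{e:ibp}
(d-2)\av{(\varphi(\sigma))^{\displaystyle\cdot}\,\psi(\sigma')}=s\av{\Pi\nabla\varphi(\sigma)\cdot\Pi\nabla\psi(\sigma')}.
\end{equation}
Since $\av{g_0\dot g_0}=\av{g_1\dot g_1}=0$,
\[
A[1]=\av{(\log g_0)^{\displaystyle\cdot}\,g_1^2}+\av{(g_0^2)^{\displaystyle\cdot}\,\log g_1}.
\]
Apply \eqref{e:ibp} to these two terms and to $A[\kappa]=4\av{\dot g_0g_1}$. This gives
\begin{equation}\label{e:area}
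(d-2)A[\mu]=2s\av{\rho^2\mu\;a_0\cdot a_1}
\end{equation}
for $\mu=1$ and $\mu=\kappa$, and hence for every affine $\mu$.

The numbers $\rho^2-Tg_0^2$ and $\rho^2-Tg_1^2$ are nonnegative, and their product is $\rho^4(1-T+\frac14T^2\kappa^2)\ge\rho^4\lambda^2$. Therefore
\[
\rho^2\big(|a_0|^2+|a_1|^2-2\lambda\,a_0\cdot a_1\big)\ge T\big(g_0^2|a_0|^2+g_1^2|a_1|^2\big).
\]
Given $\sigma$, the vector $\omega$ is uniform on the unit sphere of the $(d-1)$-dimensional tangent space. The same holds for $\omega'$ given $\sigma'$. So the right side has average $(d-2)TJ$. Thus
\[
E_\perp\ge(d-2)TJ-2\av{\rho^2(c-\lambda)\,a_0\cdot a_1},
\]
and \eqref{e:area} finishes the proof.
\end{proof}

\subsection{An isoperimetric inequality}

Since $g$ is even, every function $F$ of $(g_0,g_1)$ is $\pi$-periodic along each orbit of the flow. We write its Fourier series on an orbit as $\sum_{m\in\mathbb Z}F_me^{2imx}$. Any average $\av{\cdot}$ can be computed by first averaging over orbits.

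\begin{lemma}\label{l:iso}
Let $d\ge2$ and $\eps_1,\eps_2\in\R$. Let $Y=Y(S,G)$ be smooth and homogeneous of degree one on $\{|G|<S\}$, and let $Y_G=\partial Y/\partial G$. Suppose that, on this set,
\begin{equation}\label{e:isohyp}
n:=\frac{\eps_1S^2+\eps_2Y^2}{\rho^2}>0\qquad\text{and}\qquad n+\eps_1\eps_2\,\kappa^2Y_G^2\ge\mu(\kappa)^2 .
\end{equation}
Then
\[
E+\langle\eps_1\dot S^2+\eps_2\dot Y^2\rangle\ge2A[\mu].
\]
\end{lemma}

\begin{proof}
By homogeneity, $S=\rho\chi_1(u)$ and $Y=\rho\chi_2(u)$ for smooth functions $\chi_j$. So $n=\sum\eps_j\chi_j^2$ is a function of $u$. With $\ell=\sum\eps_j(\chi_j')^2$,
\[
\eps_1\dot S^2+\eps_2\dot Y^2=n\dot\rho^2+n'\rho\dot\rho\dot u+\ell\rho^2\dot u^2 .
\]
The map $(\log\rho,u)\mapsto(g_0,g_1)$ has Jacobian $g_0g_1=\rho^2\kappa/2$. Hence $(\log\rho,u)\mapsto(S,Y)$ has Jacobian $\rho^2\kappa Y_G$, that is, $\chi_1\chi_2'-\chi_1'\chi_2=\kappa Y_G$. It follows that
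\[
n\ell-\tfrac14(n')^2=\eps_1\eps_2(\chi_1\chi_2'-\chi_1'\chi_2)^2=\eps_1\eps_2\kappa^2Y_G^2 .
\]
Choose $\phi=\phi(u)$ with $\phi'=\mu/n$, and let $Z=\rho\sqrt n\,e^{-i\phi}$. Completing the square and using \eqref{e:isohyp},
\[
\rho^2\dot u^2+\eps_1\dot S^2+\eps_2\dot Y^2=\big((\rho\sqrt n)^{\displaystyle\cdot}\big)^2+\frac{n+\eps_1\eps_2\kappa^2Y_G^2}{n}\,\rho^2\dot u^2\ \ge\ |\dot Z|^2 .
\]
Also $\operatorname{Im}(\bar Z\dot Z)=-\rho^2\mu\dot u$. We conclude as in Hurwitz's proof of the isoperimetric inequality \cite{H}. On each orbit, the mean of $|\dot Z|^2-2\operatorname{Im}(\bar Z\dot Z)$ equals $\sum_m(4m^2-4m)|Z_m|^2\ge0$.
\end{proof}

We record a special case. Let $\eta>0$ and $\zeta^2\le2\eta-\eta^2$. Take $Y=G$, $\eps_1=-\eps_2=\eta$ and $\mu=\zeta\kappa$. Then $n=2\eta\kappa\ge2\eta\kappa^2$, so \eqref{e:isohyp} holds. By \eqref{e:Ak},
\begin{equation}\label{e:special}
E\ge4\zeta\langle\dot SG\rangle-\eta\langle\dot S^2-\dot G^2\rangle .
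\end{equation}

\subsection{Fourier multipliers}

On an orbit, $g_1(x)=g_0(x+\theta)$. So
\[
G_m=(e^{2im\theta}-1)(g_0)_m,\qquad(\dot S)_m=2im(e^{2im\theta}+1)(g_0)_m .
\]
If $\sin m\theta=0$, then $G_m=0$. Otherwise $(\dot S)_m=2\xi_mG_m$, where
\[
\xi_m=m\cot m\theta .
\]
Below, sums run over the integers $m\ge1$ with $\sin m\theta\ne0$, and $W_m=\av{|G_m|^2+|G_{-m}|^2}$. By Parseval's identity,
\begin{equation}\label{e:F}
\begin{aligned}
\av{G^2}&=\sum W_m,&\qquad\langle\dot G^2\rangle&=\sum4m^2W_m,\\
\langle\dot SG\rangle&=\sum2\xi_mW_m,&\langle\dot S^2\rangle&\ge\sum4\xi_m^2W_m .
\end{aligned}
\end{equation}
For any smooth real function $Y$ of $(g_0,g_1)$, summing $|2mY_m-2G_m/m|^2\ge0$ over all $m\ne0$ gives
\begin{equation}\label{e:FY}
\langle\dot Y^2\rangle\ge8\av{YG}-\sum\frac4{m^2}W_m .
\end{equation}
Here we used that $G$ has mean zero on each orbit. The function $Y$ need not have mean zero.

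\begin{lemma}\label{l:four}
For $0<\theta\le\pi/2$,
\[
\big\langle\tfrac12\dot S^2+8t\,\dot SG+\tfrac52\dot G^2\big\rangle\ge2(5+9t^2)\av{G^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{e:F}, it suffices to show that $\xi_m^2+8t\xi_m+5m^2\ge5+9t^2$. With $D=t-\xi_m$ and $N=m^2-1$, this reads
\[
\Phi:=D^2-10tD+5N\ge0 .
\]
This is clear if $m=1$ or $\theta=\pi/2$. Fix $m\ge2$ and regard $\Phi$ as a function of $\theta\in(0,\pi/2)$. As $\theta\to0$ we have $D\sim N\theta/3$, so $\Phi\to5N/3>0$. At the poles of $\xi_m$, $\Phi\to+\infty$. So $\Phi$ is positive near the left end of each interval on which it is defined. It therefore suffices to show that $\Phi'>0$ wherever $\Phi=0$, since this excludes a first zero.

From $t'=-1-t^2$ and $\xi_m'=-m^2-\xi_m^2$ we get $D'=D^2-2tD+N$. At a zero of $\Phi$ we have $D>0$ and $N=2tD-D^2/5$, so $D'=\frac45D^2$. Hence, at such a point,
\[
\Phi'=(2D-10t)D'+10(1+t^2)D=\tfrac25D\big((2D-5t)^2+25\big)>0 .\qedhere
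\]
\end{proof}

\section{Proof of Proposition~\ref{p:key}}

\subsection{Parts (a) and (b)}
Lemma~\ref{l:perp} with $T=s^2$ and $\lambda=c$ gives $P\ge s^2J$. Since $|\sin m\theta|\le ms$, we have $\xi_m^2+m^2=m^2/\sin^2m\theta\ge s^{-2}$. By \eqref{e:F} and \eqref{e:R}, $s^2J\ge2\av{G^2}\ge R$. This proves (a).

For (b), apply \eqref{e:special} with $\eta=2s^2$ and $\zeta=2sc$, and add $5P\ge5s^2J$. Using Lemma~\ref{l:four} and $\langle\dot G^2\rangle\ge4\av{G^2}$, we get
\[
E+5P\ge s^2\big\langle\tfrac12\dot S^2+8t\,\dot SG+\tfrac92\dot G^2\big\rangle\ge18s^2(1+t^2)\av{G^2}=18\av{G^2}\ge9R .
\]

\subsection{Part (c) when $s^2\le2/5$}
Set
\[
T=\frac{4s^2}{1+2s^2}\in(0,1),\qquad\nu=\frac4{5+9t^2}=\frac{4s^2}{9-4s^2},
\]
and define two affine functions of $\kappa$ by
\[
\lambda=\frac{1-T+\frac14T^2\kappa}{1-\frac12T},\qquad\mu=\frac{c-\lambda+4\nu c\,\kappa}{2s}.
\]
By the Cauchy--Schwarz inequality,
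\[
\big(1-T+\tfrac14T^2\kappa\big)^2\le\big(1-T+\tfrac14T^2\kappa^2\big)\big(1-T+\tfrac14T^2\big).
\]
The last factor is $(1-\frac12T)^2$, so Lemma~\ref{l:perp} applies to $T$ and $\lambda$.

We claim that Lemma~\ref{l:iso} applies to $\mu$, with
\[
Y=G,\qquad\eps_1=\tfrac12(T-\nu),\qquad\eps_2=\tfrac12(T-5\nu).
\]
Granting this, add the conclusions of the two lemmas. By \eqref{e:Ak}, Lemma~\ref{l:four} and \eqref{e:R},
\[
E+P\ge\nu\big\langle\tfrac12\dot S^2+8t\,\dot SG+\tfrac52\dot G^2\big\rangle\ge8\av{G^2}\ge4R .
\]

It remains to verify \eqref{e:isohyp}. Put $\alpha=T-3\nu$. Since $s^2\le2/5$,
\[
\frac\alpha{s^2}=\frac4{1+2s^2}-\frac{12}{9-4s^2}\ge\frac{20}9-\frac{60}{37}=\frac{200}{333}>\frac35 .
\]
So $n=\alpha+2\nu\kappa>0$. Also $\eps_1\eps_2=\frac14\alpha^2-\nu^2\ge-\nu^2$. It suffices to show that
\[
\alpha+2\nu\kappa-\nu^2\kappa^2-\mu(\kappa)^2\ge0\qquad\text{on }[0,1].
\]
The left side is concave in $\kappa$, so we check the two endpoints. We use $1-s^2\le c\le1-\frac12s^2$.

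\emph{At $\kappa=0$.} Here $\lambda=1-2s^2$, so $s^2\le2s\mu(0)\le\frac32s^2$. Thus $\mu(0)^2\le\frac9{16}s^2<\alpha$.

\emph{At $\kappa=1$.} Let $y=2/(1+2s^2)\in[\frac{10}9,2]$, so that $T=2s^2y$ and $\lambda(1)=1-s^2y$. We have
\[
0\le4\nu c\le16s^2\,\frac{1-s^2/2}{9-4s^2}\le\frac{16}9s^2 .
\]
Therefore
\[
0<s^2(y-1)\le2s\mu(1)\le s^2\big(y-\tfrac12+\tfrac{16}9\big)\le s^2\big(y+\tfrac43\big).
\]
On the other hand, $(9-4s^2)^2\ge(37/5)^2>54$, so
\[
\alpha+2\nu-\nu^2=T-\nu(1+\nu)=s^2\Big(2y-\frac{36}{(9-4s^2)^2}\Big)\ge s^2\big(2y-\tfrac23\big).
\]
So we need $(y+\frac43)^2\le8y-\frac83$. At $y=\frac{10}9$ this reads $\frac{484}{81}\le\frac{504}{81}$, and at $y=2$ it reads $\frac{100}9\le\frac{120}9$. By convexity it holds in between. This proves the claim.

\subsection{Part (c) when $s^2\ge2/5$}
Now $w:=t^2\in[0,\frac32]$. In this range we use the identity in \eqref{e:R} rather than the inequality, and so we need a nonlinear $Y$. Set
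\[
z=t\Big(1-\frac{2w}{15}\Big),\qquad k=1-\frac{4w}9,\qquad Y=(k+\kappa)G .
\]
Since $0\le zs\le1$, Lemma~\ref{l:perp} applies with $T=1$ and $\lambda=\frac12zs\kappa$. By \eqref{e:Ak}, it gives
\begin{equation}\label{e:Plarge}
P\ge J-tA[1]+z\langle\dot SG\rangle .
\end{equation}

\emph{Step 1: Lemma~\ref{l:iso} applies to $Y$, with $\eps_1=\frac12-\frac w{30}$, $\eps_2=-\frac12$ and $\mu=\frac t2$.}
From $\kappa=(S^2-G^2)/(S^2+G^2)$ we get $G\,\partial_G\kappa=\kappa^2-1$. So $Y_G=k-1+\kappa+\kappa^2$. Moreover $\eps_1\eps_2\ge-\frac14$, and
\[
n=\Big(\frac12-\frac w{30}\Big)(1+\kappa)-\frac12(1-\kappa)(k+\kappa)^2 .
\]
The second condition in \eqref{e:isohyp} will follow from
\[
\Psi(\kappa,w):=n-\frac{\kappa^2}4\big(k-1+\kappa+\kappa^2\big)^2-\frac w4\ge0\qquad\text{on }[0,1]\times[0,\tfrac32].
\]
Since $k$ is affine in $w$, the function $\Psi$ is concave in $w$. At the two endpoints,
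\[
\Psi(\kappa,0)=\tfrac14\kappa^2(1+\kappa)(2-\kappa^2-\kappa^3)\ge0
\]
and
\[
\Psi(\kappa,\tfrac32)=\tfrac7{360}+\tfrac{31}{180}\kappa-\tfrac5{18}\kappa^2+\tfrac56\kappa^3+\tfrac1{12}\kappa^4-\tfrac12\kappa^5-\tfrac14\kappa^6 .
\]
The last three terms sum to at least $-\frac23\kappa^4\ge-\frac23\kappa^3$. Hence $\Psi(\kappa,\frac32)\ge\frac16\kappa(1-\kappa)^2\ge0$. This proves $\Psi\ge0$.

For the first condition in \eqref{e:isohyp}, note that $\Psi\ge0$ gives $n\ge w/4>0$ if $w>0$. If $w=0$, then $n=\frac12\kappa^2(1+\kappa)>0$, because $\kappa>0$.

\emph{Step 2: conclusion.}
Add the conclusion of Lemma~\ref{l:iso} to \eqref{e:Plarge}. The terms $tA[1]$ cancel, and
\[
E+P\ge\Big\langle\frac w{30}\dot S^2+z\dot SG+\frac12\dot G^2+\frac12\dot Y^2\Big\rangle .
\]
By \eqref{e:R}, $\av{YG}=R-\frac49w\av{G^2}$. So \eqref{e:F} and \eqref{e:FY} give
\[
E+P\ge4R+\sum C_mW_m,\qquad C_m=\frac{2w}{15}\xi_m^2+2z\xi_m+2m^2-\frac2{m^2}-\frac{16}9w .
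\]
Put $y_m=t(t-\xi_m)$. Expanding, we find
\[
C_m=\frac{2w}{45}(5-3w)+\Big(\frac2{15}y_m^2-2y_m\Big)+\Big(2m^2-\frac2{m^2}\Big).
\]
The first term is nonnegative. For $m=1$ the other two vanish, since $\xi_1=t$. For $m\ge2$, the second term is at least $-\frac{15}2$ and the third is at least $\frac{15}2$. So every $C_m$ is nonnegative, and $E+P\ge4R$.

This completes the proof of Proposition~\ref{p:key}, and with it the proofs of Theorems~\ref{t:sphere} and~\ref{t:main}. \qed

\section{Dimension two}

\begin{proof}[Proof of Theorem~\ref{t:2d}]
Here $E_\perp=0$. A nonnegative nonincreasing function on $(0,\pi/2]$ is, almost everywhere, a superposition of indicators of intervals $(0,h)$. By \eqref{e:disint} and the symmetry $\theta\mapsto\pi-\theta$, it suffices to prove that
\[
\int_0^hE\,d\theta\ge\int_0^hR\,d\theta\qquad\text{for }0<h\le\pi/2 .
\]
Let $U(\theta)=\av{G^2}$. Since $\partial_\theta g_1=\dot g_1$, we have $U(0)=U'(0)=0$ and
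\[
U'=2\av{\dot g_0g_1}=\langle\dot SG\rangle,\qquad U''=2\av{\dot g_0\dot g_1}=\tfrac12\langle\dot S^2-\dot G^2\rangle .
\]
For $0<\theta<h$ put
\[
\tau=h-\theta,\qquad y=1-\frac{\tau^2}4\in(0,1),\qquad\eta=\frac{\tau^2y}2,\qquad\zeta=\tau y .
\]
Then $\eta>0$ and $2\eta-\eta^2-\zeta^2=\tau^2y(1-y)^2\ge0$. So \eqref{e:special} gives $E\ge4\zeta U'-2\eta U''$. Moreover $\eta$ vanishes at $\theta=h$, and $4\zeta+2\partial_\theta\eta=2\tau$. Integrating by parts twice and using \eqref{e:R},
\[
\int_0^hE\,d\theta\ge\int_0^h2(h-\theta)U'\,d\theta=2\int_0^hU\,d\theta\ge\int_0^hR\,d\theta .
\]
Thus $\Lambda_b\ge1$. The last assertion of the theorem follows from the Criterion.
\end{proof}

\section{A remark on sharpness}

We do not claim that $L_d$ is optimal, but there is limited room to improve it. For a fixed nonconstant $f$, Taylor expansion gives
\[
\lim_{\theta\to0}\frac{E+E_\perp}R=\frac{\int f\big(|\nabla^2\log f|^2+(d-2)|\nabla\log f|^2\big)\,d\sigma}{\int f|\nabla\log f|^2\,d\sigma}.
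\]
By concentrating $b$ at small angles, we see that $\inf_b\Lambda_b$ is at most the infimum of this quotient over even $f$. For $d=3$, Ji \cite{Ji} showed that the latter is less than $5.74$. Hence
\[
4\le\inf_b\Lambda_b<5.74\qquad(d=3),
\]
where the previous lower bound was $1$. In particular, for arbitrary $b$ the Criterion cannot extend our range $|\gamma|\le4$ as far as $|\gamma|=4.8$.

\end{document}
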